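\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\text{\tt OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Selfish Learners Disperse Optimally\\ when Competition is Intense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study selfish individuals that disperse, round after round, over the same patches of food. Each one adapts to her own past rewards and knows nothing about the others. We ask how well such a group covers the resources, and how the answer depends on the cost of collisions.

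There are $M$ sites of different values and $k\le M$ players. Under the \emph{exclusive} policy, a player who is alone at a site collects its value and colliding players collect nothing. Collet and Korman showed that, in a single round, the symmetric equilibrium of this policy has the best coverage of any symmetric strategy. It may still miss about a $1/e$ fraction of what a central planner would cover. We repeat the game, and let each player run her own copy of Exp3.S, a standard single-player bandit algorithm.

Our main result is that these learners match the planner. If the top values are distinct, then from any initial state and in polynomial time they settle on the $k$ best sites, one on each. Over $T$ rounds the group loses only $\sqrt T$, times a polynomial in $M$, $\log T$ and the inverse gap between values. Small random preferences remove the need for a gap, at a polynomial cost in the accuracy. Intense competition is also necessary: if two colliding players keep any positive share, then no learners with vanishing regret can guarantee optimal coverage.

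To our knowledge, this is the first sublinear guarantee for multi-player bandits in which every player simply runs a single-player algorithm. It follows from a general theorem: in almost every potential game, independent Exp3.S learners play a \emph{pure} Nash equilibrium in all but $\tilde O(\sqrt T)$ rounds.
\end{abstract}

\section{Introduction}
A group that spreads over a patchy environment does best when its members occupy the richest patches without overlapping. It is far from clear that individuals who cannot communicate, and who care only for themselves, will ever get there. The question arises for foraging animals, for researchers choosing topics, and for radios choosing channels.

Collet and Korman \cite{CK18} answered it for a single encounter. If collisions destroy the reward, then the unique symmetric equilibrium $\sigma^\star$ is evolutionarily stable and covers as much as any symmetric strategy can. In one round nothing better is possible, since identical players have no way of telling themselves apart. Repeated versions of the game were left open there.

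When the same individuals meet again, their experiences differ, and the planner's optimum comes within reach. A carefully designed protocol can reach it. This paper shows that no protocol is needed, because ordinary selfish learning gets there by itself.

\subsection{The Repeated Dispersal Game}
We keep the notation of \cite{CK18}. There are $M\ge2$ \emph{sites}, with values $1\ge f(1)\ge\dots\ge f(M)\ge0$, and $k$ \emph{players}. A \emph{reward policy} $I(x,\ell)$, non-increasing in $\ell$, gives the payoff of each of $\ell$ players who visit site $x$ together. A \emph{congestion policy} has the form $I(x,\ell)=f(x)C(\ell)$ with $C(1)=1$. The \emph{exclusive policy} is the one with $C(\ell)=0$ for all $\ell\ge2$.

In every round the players choose sites simultaneously, and each sees only her own reward. Rewards may be noisy. They lie in $[0,1]$, their means are given by $I$, and their joint distribution depends only on the current choices. In particular, a player may be unable to tell a collision from a bad draw. If a policy has negative payoffs, we first map its payoffs into $[0,1]$ by a fixed increasing affine map.

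The \emph{coverage} of a round is the total value of the visited sites. For $k\le M$, a planner achieves
\[
\OPT=\sum_{x\le k}f(x).
\]
The \emph{gap} of the instance is $\Delta=\min_{x\le k}\,(f(x)-f(x+1))$, where $f(M+1)=0$.

\subsection{Selfish Learners}
Each player runs the algorithm Exp3.S of Auer, Cesa-Bianchi, Freund and Schapire \cite{ACFS}, with her own random coins. All players use the same \emph{learning rate} $\eta\le1/(2M)$. In the notation of \cite{ACFS}, our tuning is $\gamma=M\eta$ and $\alpha=\eta^2/e$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textbf{One round of a learner.} Her \emph{state} is a distribution $q$ over the sites.
\begin{enumerate}
\item Draw a site $X$ from the distribution $p(x)=(1-M\eta)\,q(x)+\eta$, and observe the reward $r$.
\item Set $\hat r(X)=r/p(X)$, and $\hat r(x)=0$ for $x\ne X$.
\item Move to the state $q^+$ with $q^+(x)$ proportional to $q(x)\,e^{\eta\hat r(x)}+\eta^2/M$.
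\end{enumerate}
\end{minipage}}
\end{center}

The rule makes no reference to other players, to their number, or to a clock. It is selfish in the usual sense. The \emph{regret} of a player is the most she would have gained in expectation by always visiting one fixed site, with the choices of the others unchanged. A learner who starts from the uniform state has regret at most $\ln M/\eta+5M\eta T$ after $T$ rounds, whatever the others do (see Claim~\ref{clm:step}(c)). For $\eta=T^{-1/2}$ this is $O(M\sqrt T)$.

Small regret does not by itself give optimal coverage. Players who repeat $\sigma^\star$ forever have no regret at all. Yet, when $k=M$ and the values are nearly equal, they cover only about $(1-(1-1/k)^k)\,\OPT$. Learners who start in the same state are in fact drawn towards symmetric equilibrium at first. We have to show that they leave it, and every other mixed equilibrium, quickly.

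\subsection{Our Results}
Our main theorem says that under the exclusive policy, selfish learners find the planner's solution. It concerns each individual round, and it holds from every initial state.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Consider the exclusive policy with $k\le M$ and $\Delta>0$, and put $P=(M\ln(1/\eta)/\Delta)^c$. For any initial states and any $t$, the probability that the learners do not occupy exactly the sites $1,\dots,k$ in round $t$ is at most
\[
P\cdot\big(\eta+e^{-\eta t/P}\big).
\]
\end{thm}

Since the initial states are arbitrary, the group also recovers from disturbances without being told about them.

\begin{corollary}\label{cor:regret}
With $\eta=T^{-1/2}$, the expected sum of the rewards in $T$ rounds, and hence the expected total coverage, is at least
\[
T\cdot\OPT-(M\ln T/\Delta)^{O(1)}\sqrt T .
\]
More generally, let the $T$ rounds be divided in advance into $S$ stretches. Between stretches, the values may change and players may join or leave. If each stretch has at most $M$ players and gap at least $\Delta$, then with $\eta=\sqrt{S/T}$ the expected loss against the current optimum is at most $(M\ln T/\Delta)^{O(1)}\sqrt{ST}$.
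\end{corollary}

Here we assume that $T$ is large enough for $\eta\le1/(2M)$. Once values can change, a loss of order $\sqrt T$ is unavoidable even for one player \cite{GM11}.

The gap assumption can be dropped if individuals differ slightly. A learner with \emph{$\eps$-tastes} draws, once and privately, independent numbers $\beta(x)$ uniform in $[0,\eps]$. She then treats a reward $r$ at site $x$ as if it were $(r+\beta(x))/2$.

\begin{thm}\label{thm:ties}
Consider the exclusive policy with $k\le M$ and arbitrary values, and let $0<\eps\le1/2$. There is a learning rate $\eta=(\eps/M)^{O(1)}$ such that, for every $T\ge\eta^{-2}$, learners with $\eps$-tastes have expected average coverage at least $\OPT-3k\eps$.
\end{thm}

Next we determine which congestion policies lead to optimal coverage. In a single round only the exclusive policy does \cite{CK18}. With repetition it becomes a threshold: all harsher policies succeed, and all milder ones fail.

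\begin{thm}\label{thm:critical}
Let $C$ be a congestion function and let $k\ge2$.
\begin{itemize}
\item If $C(2)\le0$, then Theorem~\ref{thm:main} holds for the policy $f(x)C(\ell)$, with $\Delta/(1+|C(k)|)$ in place of $\Delta$.
\item If $C(2)>0$, then there are distinct positive values on $M=k$ sites for which no players, whatever their algorithms, have both regret $o(T)$ and expected total coverage $T\cdot\OPT-o(T)$.
\end{itemize}
\end{thm}

The positive results rest on a theorem that is not specific to dispersal. Consider any game of $k$ players with $M$ actions each and payoffs $I_i(s)\in[0,1]$. It is a \emph{potential game} \cite{MS96} if there is a function $\varphi:[M]^k\to\mathbb R$ such that every unilateral deviation changes $\varphi$ by exactly the change in the deviator's payoff.

\begin{thm}\label{thm:generic}
For Lebesgue-almost every $\varphi$, and every game with potential $\varphi$, there is a constant $A$ such that the following holds. For any initial states, learners with $\eta=T^{-1/2}$ play a pure Nash equilibrium in all but $A\sqrt T(\ln T)^{120}$ of the first $T$ rounds, in expectation.
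\end{thm}

The constant $A$ is polynomial in a condition number of the game, which we call its sharpness (Theorem~\ref{thm:sharp}). We show that dispersal games have polynomial sharpness. All our exponents are large, and we have not tried to reduce them.

\subsection{Related Work}
The one-shot game and the exclusive policy come from \cite{CK18}, which is related to the work of Kleinberg and Oren on scientific credit \cite{KO11}. Korman and Rodeh \cite{KR20} studied equilibria of a search game with several rounds, in which the values are known and nothing is learned.

The repeated game under the exclusive policy is known in learning theory as multi-player bandits without collision information; see the survey \cite{BP24}. Cooperative protocols achieve logarithmic loss for fixed values \cite{LM22,HCT22}. For adversarial values, Bubeck, Li, Peres and Sellke \cite{BLPS20} obtained sublinear loss, and Gan \cite{Gan26} recently obtained loss of order $\sqrt T$. These protocols prescribe how the players are to coordinate, and we do not improve on their rates. The alternative of letting each player run a single-player algorithm was proposed under the name \emph{Selfish} \cite{Bonnefoi,BK18}. It works well in experiments, but the version based on UCB can suffer linear loss \cite{BK18,BP19}, and the evidence for a randomized version \cite{TC21} is empirical. Corollary~\ref{cor:regret} shows that the approach provably works when the single-player algorithm is Exp3.S.

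Closest in spirit is the paper of Kleinberg, Piliouras and Tardos \cite{KPT09}. They showed that multiplicative weights lead to pure equilibria in almost all congestion games. We use their observation that at a stable mixed equilibrium, the interaction between any two players must vanish. Their learners see the costs of all actions, and their result gives no polynomial bound on the time needed to reach a pure equilibrium. For bandit feedback, asymptotic convergence and local rates near strict equilibria are known \cite{HCM17,GVM21}. Global polynomial rates are known for reaching approximate \emph{mixed} equilibria of congestion games \cite{Cui22,Pan23}. Such guarantees are met by $\sigma^\star$, so they cannot yield optimal coverage. Independent bandit learners with a common reward were recently studied in \cite{LLW26}.

Finally, the idea that noise drives a process away from unstable points goes back at least to Pemantle \cite{Pem90}, and it was made quantitative for stochastic gradient descent in \cite{Ge15,Jin21}. From \cite{Jin21} we borrow two devices: comparing two runs of the process, and turning displacement into progress. Those theorems assume noise that is spread over all directions, or they add such noise. Here the only noise comes from the players' own choices and rewards. It is correlated through collisions, can vanish in some directions, and fades near the boundary of the simplex. The key new point is an identity showing that this noise always excites the most unstable direction (Claim~\ref{clm:noise}).

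\section{Learning in a Potential Game}\label{sec:prelim}
This section describes the motion of the learners in an arbitrary potential game, and states the general theorem. We continue to call the actions sites.

\subsection{The Replicator Field}
A \emph{mixed profile} $q=(q_1,\dots,q_k)$ is a vector in $\mathbb R^{k\times M}$, and $\|\cdot\|$ denotes the $\ell_1$ norm. A vector $d$ is \emph{tangent} if $\sum_xd_i(x)=0$ for every $i$. We write $\one_x$ for the point mass at $x$, and identify pure profiles with the corresponding mixed ones. Let $\dist(q)$ be the distance from $q$ to the nearest pure Nash equilibrium.

At the profile $q$, let $u_i(x)$ be the expected payoff of player $i$ if she visits $x$, and let $\bar u_i=\ip{q_i}{u_i}$. Put
\[
\delta(q)=\max_{i,x}\,(u_i(x)-\bar u_i),\qquad
b_i(q)(x)=q_i(x)\,(u_i(x)-\bar u_i),\qquad
V(q)=\sum_{i,x}q_i(x)\,(u_i(x)-\bar u_i)^2 .
\]
The field $b$ is that of the replicator dynamics \cite{HS98}. By Cauchy--Schwarz, $\|b(q)\|^2\le kV(q)$.

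If $F(q)=\E_{s\sim q}\,g(s)$ with $\|g\|\le1$, then multilinearity gives $\|DF[d]\|\le\|d\|$ and $\|D^2F[d,d']\|\le\|d\|\|d'\|$. In particular, $u_i(x)$ and $\bar u_i$ are $1$-Lipschitz. Writing $b_i(q)=\E_{s\sim q}[I_i(s)\one_{s_i}]-\bar u_iq_i$, we also get
\begin{equation}\label{eq:D2b}
\|D^2b\,[d,d']\|\le4k\,\|d\|\,\|d'\| .
\end{equation}
Let $\Phi(q)=\E_{s\sim q}\,\varphi(s)$. Any two values of $\Phi$ differ by at most $k$. For tangent $d,d'$, the potential property gives
\[
D\Phi[d]=\sum_i\ip{u_i}{d_i},\qquad H[d,d']:=D^2\Phi[d,d']=\sum_i\ip{d'_i}{Du_i[d]} .
\]
Hence $|D\Phi[d]|\le\|d\|$, $|H[d,d']|\le\|d\|\|d'\|$, and $D\Phi[b(q)]=V(q)$.

Now let $z$ be \emph{fully mixed}, meaning that all its entries are positive. The derivative $J=Db(z)$ maps tangent vectors to tangent vectors, by
\begin{equation}\label{eq:J}
(Jd)_i(x)=d_i(x)\,(u_i(x)-\bar u_i)+z_i(x)\,\big(Du_i(x)[d]-D\bar u_i[d]\big).
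\end{equation}
We use the Shahshahani inner product $\ip{d}{d'}_z=\sum_{i,x}d_i(x)d'_i(x)/z_i(x)$, whose norm satisfies $\|d\|\le\sqrt k\,\|d\|_z$. For tangent $d,d'$,
\begin{equation}\label{eq:form}
\ip{d'}{Jd}_z=\sum_{i,x}\frac{d_i(x)d'_i(x)}{z_i(x)}\,(u_i(x)-\bar u_i)+H[d,d'] .
\end{equation}
So $J$ is self-adjoint on the tangent space, and its eigenvalues lie in $[-(k+1),k+1]$. We denote the largest one by $\lambda(z)$.

\subsection{One Round of Learning}
The proofs use the learning rule only through the following claim and the formula for $p$. The claim is a routine calculation, given in Appendix~\ref{app:step}.

\begin{claim}\label{clm:step}
Suppose a learner in state $q$ visits $X$, receives $r$, and moves to $q^+$. Whatever the other players do:
\begin{enumerate}
\item[(a)] $\|q^+-q\|\le10\eta$, and $q^+(x)\ge\eta^2/(3M)$ for all $x$.
\item[(b)] $q^+-q=\eta r(\one_X-q)+\zeta$, where $\E\|\zeta\|\le30M\eta^2$.
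\item[(c)] If $q(x)>0$, then $\E[\ln q^+(x)-\ln q(x)]\ge\eta\,(\E[r\mid X=x]-\E r)-5M\eta^2$.
\end{enumerate}
\end{claim}

Let $q_t$ be the profile of states at time $t$, and let $p_t$ be the profile from which the sites are drawn. Then $(q_t)$ is a Markov chain and $\|p_t-q_t\|\le2kM\eta$. If the sites were drawn from $q_t$, the mean of $r_i(\one_{X_i}-q_{t,i})$ would be $b_i(q_t)$. Drawing them from $p_t$ changes this mean by at most $4kM\eta$. Therefore
\begin{equation}\label{eq:rec}
q_{t+1}=q_t+\eta\,b(q_t)+\eta\,\xi_t+y_t,\qquad \|\xi_t\|\le20k,\qquad\|y_t\|\le34k^2M\eta^2,
\end{equation}
where $\xi_t$ has mean zero given the past, and $y_t$ is determined by the past. A second-order expansion of $\Phi$ then gives
\begin{equation}\label{eq:drift}
\E[\Phi(q_{t+1})\mid q_t]\ge\Phi(q_t)+\eta V(q_t)-134k^2M\eta^2 .
\end{equation}

\subsection{Sharp Games}
By \eqref{eq:drift}, the potential rises unless $V$ is small. In the games defined next, any profile far from the pure equilibria offers either a profitable deviation or an unstable direction.

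\begin{defn}
Let $0<\theta\le\Delta\le1$. A potential game is \emph{$(\Delta,\theta)$-sharp} if
\begin{enumerate}
\item[(i)] every unilateral deviation from a pure Nash equilibrium loses at least $\Delta$, and
\item[(ii)] every fully mixed $z$ with $\delta(z)\le\theta$ and $\lambda(z)\le\theta$ satisfies $\dist(z)\le\Delta/16$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:sharp}
Consider a $(\Delta,\theta)$-sharp potential game, and put $K=c_0\,kM\ln(1/\eta)/\theta$, where $c_0$ is a sufficiently large absolute constant. The following hold for any initial states.
\begin{enumerate}
\item Among the first $T$ rounds, the expected number in which the learners do not play a pure Nash equilibrium is at most $K^{120}(1/\eta+\eta T)$.
\item Suppose that all pure equilibria have the same potential, and that every other pure profile has potential lower by at least $\Delta$. Then the play in round $t$ fails to be a pure equilibrium with probability at most $K^{120}(\eta+e^{-\eta t/K^{120}})$.
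\end{enumerate}
\end{thm}

We prove this in Sections~\ref{sec:escape} and~\ref{sec:converge}. Theorem~\ref{thm:generic} follows because almost every potential game is sharp, as we verify in Appendix~\ref{app:generic}.

\section{Dispersal Games are Sharp}\label{sec:landscape}
This section shows that dispersal games are sharp, with polynomial parameters. We allow any reward policy, and also tastes. Call a pair $(x,\ell)\in[M]\times[k]$ a \emph{slot}. In this slot, player $i$ has payoff $I(x,\ell)+\beta_i(x)\in[0,1]$. If $N(x)$ is the number of players at $x$, then
\[
\varphi(s)=\sum_x\sum_{\ell\le N(x)}I(x,\ell)+\sum_i\beta_i(s_i)
\]
is a potential \cite{Ros73}. We call the game \emph{$\Delta$-separated} if one of the following holds.
\begin{enumerate}
\item[(A)] There are no tastes, and the slot values, sorted as $\nu_1\ge\nu_2\ge\cdots$, satisfy $\nu_j-\nu_{j+1}\ge\Delta$ for all $j\le k$.
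\item[(B)] For each player, her payoffs in any two slots of different sites differ by at least $\Delta$.
\end{enumerate}

In case (A), call the $k$ best slots the \emph{top slots}. By monotonicity, those of site $x$ are $(x,1),\dots,(x,\ell^\star(x))$ for some $\ell^\star(x)\ge0$. If $N=\ell^\star$, then every player gets at least $\nu_k$, and any deviation gets at most $\nu_{k+1}$. If $N\neq\ell^\star$, then a player gains at least $\Delta$ by moving from an overloaded site to an underloaded one, and the potential is at most $\nu_1+\dots+\nu_k-\Delta$. So the pure equilibria are the profiles with $N=\ell^\star$, and the assumption of Theorem~\ref{thm:sharp}(2) holds.

In both cases, then, condition (i) holds, and in every pure profile that is not an equilibrium some player can gain at least $\Delta$.

\begin{claim}\label{clm:landscape}
A $\Delta$-separated game is $(\Delta,G^{-9})$-sharp, where $G=128kM/\Delta$.
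\end{claim}

\begin{proof}
Put $\theta=G^{-9}$ and $\eps=G^{-2}$. Let $z$ be fully mixed, with $\delta(z)\le\theta$ and $\lambda(z)\le\theta$. Draw the sites from $z$, and let $N_{-i}(x)$ and $N_{-ij}(x)$ count the visitors of $x$ other than the indicated players. Define
\[
v_i(x)=z_i(x)(1-z_i(x)),\qquad
h_{ij}(x)=\E\big[I(x,1+N_{-ij}(x))-I(x,2+N_{-ij}(x))\big]\ge0 .
\]
For tangent $d$ we have $H[d,d]=-\sum_{i\ne j}\sum_xh_{ij}(x)d_i(x)d_j(x)$. Also, since $u_i-\bar u_i$ has mean zero under $z_i$,
\begin{equation}\label{eq:below}
\sum_xz_i(x)\max\{\bar u_i-u_i(x),0\}\le\theta .
\end{equation}

\medskip\noindent\emph{Step 1: mixing players hardly affect each other.}
Fix $i\ne j$ and a site $x$. Let $d_i=z_i(x)(\one_x-z_i)$ and $d_j=-z_j(x)(\one_x-z_j)$, and let the other components of $d$ be zero. Then $\|d\|_z^2=v_i(x)+v_j(x)\le1/2$. Every site contributes a non-negative term to $H[d,d]$, and $x$ contributes $2h_{ij}(x)v_i(x)v_j(x)$. For every site $y$ we have $d_i(y)^2/z_i(y)\le z_i(y)$, and likewise for $j$. So by \eqref{eq:below}, the first sum in \eqref{eq:form} is at least $-2\theta$. Since $\lambda(z)\le\theta$, we conclude that
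\begin{equation}\label{eq:hvv}
h_{ij}(x)\,v_i(x)\,v_j(x)\le2\theta .
\end{equation}

\medskip\noindent\emph{Step 2: a mixing player has almost deterministic payoffs.}
Call player $i$ \emph{undecided} if $\max_xz_i(x)\le1-\eps$. Call $x$ \emph{active} for $i$ if both $z_i(x)$ and $1-z_i(x)$ are at least $\eps/M$. The two most likely sites of an undecided player are active for her.

Let $x$ be active for $i$, so that $v_i(x)\ge\eps/(2M)$. Let $R=I(x,1+N_{-i}(x))+\beta_i(x)$ be her payoff there, and put $\kappa=4kM\theta/\eps\le1$. The Efron--Stein inequality and \eqref{eq:hvv} give
\[
\Var(R)\le\sum_{j\ne i}v_j(x)h_{ij}(x)\le\kappa .
\]
Let $u_i^\star=\max_yu_i(y)$. By \eqref{eq:below}, $u_i^\star-\E R\le\theta+\theta M/\eps\le\kappa$. Hence $\E(R-u_i^\star)^2\le2\kappa$, and
\begin{equation}\label{eq:conc}
\Pr\big[\,|R-u_i^\star|\ge\Delta/4\,\big]\le32\kappa/\Delta^2\le G^{-5}<\eps^2 .
\end{equation}
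Thus an undecided player has two slots, at different sites, whose payoffs are both within $\Delta/4$ of $u_i^\star$. In case (B) this is impossible, so no player is undecided.

In case (A), neither of these two slots is a top slot. Write $\pi_i(x)=\Pr[N_{-i}(x)<\ell^\star(x)]$ for the probability that $i$ would find a top slot at $x$. Using \eqref{eq:conc} again, every undecided player $i$ satisfies
\begin{equation}\label{eq:low}
u_i^\star\le\nu_k-3\Delta/4,\qquad\text{and}\qquad\pi_i(x)<\eps^2\ \text{ for every $x$ that is active for her.}
\end{equation}

\medskip\noindent\emph{Step 3: no player is undecided in case (A) either.}
Suppose $i$ is undecided. The other $k-1$ players cannot fill all the top slots, and at most $k$ sites have top slots. So some $x$ has $\pi:=\pi_i(x)\ge1/k$. Since $u_i(x)\ge\pi\nu_k\ge\nu_k-(1-\pi)$, the first part of \eqref{eq:low} gives $1-\pi\ge3\Delta/4$. By Efron--Stein,
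\[
\frac{3\Delta}{4k}\le\pi(1-\pi)\le\sum_{j\ne i}v_j(x)\,\Pr[N_{-ij}(x)=\ell^\star(x)-1] .
\]
Hence for some $j\neq i$, both factors of the summand are at least $3\Delta/(4k^2)\ge\eps$. This player is undecided, and $x$ is active for her. But
\[
\pi_j(x)\ge(1-z_i(x))\,\Pr[N_{-ij}(x)=\ell^\star(x)-1]\ge\eps^2,
\]
which contradicts \eqref{eq:low}.

\medskip
So in both cases $z$ is within $2k\eps\le\Delta/16$ of a pure profile $s$. If $s$ were not an equilibrium, we would have $\delta(z)\ge\Delta-\Delta/8>\theta$. This proves (ii).
\end{proof}

\section{Learners do not Linger away from Pure Equilibria}\label{sec:escape}
In this section and the next we prove Theorem~\ref{thm:sharp}. We may assume that $\eta\le K^{-50}$, since otherwise both of its bounds are trivial. We use freely that $k$, $M$, $\ln(1/\eta)$ and $1/\theta$, and their product, are at most $K/c_0$. Set
\[
\rho=K^{-40},\qquad n=\lceil K/\eta\rceil .
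\]
We discard the first round and count time from there. By Claim~\ref{clm:step}(a), all entries of every $q_t$ are then at least $\eta^2/(3M)$. The error terms in \eqref{eq:rec} and \eqref{eq:drift} are at most $K^2\eta^2$.

Our aim here is the following claim. The distance $\rho$ and the probability depend on $\eta$ only through $\ln(1/\eta)$, which is what leads to the rate $\sqrt T$.

\begin{claim}\label{clm:escape}
If $\dist(q_0)\ge\Delta/8$, then $\Pr\big[\max_{t\le n}\|q_t-q_0\|>\rho\big]\ge K^{-29}$.
\end{claim}

Let $\mathcal B$ be the set of profiles within distance $\rho$ of $q_0$. Since $q_0$ may be very close to the boundary, we linearize at the nearby point $z$ defined by
\[
z_i(x)=(1-\rho)\,q_{0,i}(x)+\rho/M .
\]
Then $\dist(z)>\Delta/16$, and $\|d\|_z\le\sqrt{M/\rho}\,\|d\|$ for all $d$. Every point of $\mathcal B$ is within $3k\rho$ of $z$, and if $q_t\in\mathcal B$ then $\|p_t-z\|\le5k\rho$. By sharpness there are two cases: either $\delta(z)>\theta/2$, or $\delta(z)\le\theta/2$ and $\lambda(z)>\theta$.

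\subsection{A Profitable Deviation is Discovered}
Suppose that $u_i(x)-\bar u_i>\theta/2$ at $z$. The same difference, evaluated at $p_t$, is at least $\theta/4$ when $q_t\in\mathcal B$, and is always at least $-1$. Assume that the chain leaves $\mathcal B$ by time $n$ with probability at most $\theta/16$. Then the difference has expectation at least $\theta/8$ at every $t<n$. By Claim~\ref{clm:step}(c),
\[
\E\ln q_{n,i}(x)-\ln q_{0,i}(x)\ge n\,(\eta\theta/8-5M\eta^2)\ge K\theta/16>4\ln(1/\eta).
\]
But the left side is at most $\ln(3M/\eta^2)\le4\ln(1/\eta)$. So the chain leaves with probability more than $\theta/16\ge K^{-29}$, which proves Claim~\ref{clm:escape} in the first case.

\subsection{The Noise Excites the Unstable Direction}
From now on, $\delta(z)\le\theta/2$ and $\lambda:=\lambda(z)>\theta$. Let $d^\star$ be a tangent eigenvector of $J=Db(z)$ for $\lambda$, with $\|d^\star\|_z=1$. Put $\psi_i(x)=d^\star_i(x)/z_i(x)$. Then
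\[
\ip{\psi}{d}=\ip{d^\star}{d}_z,\qquad\ip{z_i}{\psi_i}=0,\qquad\sum_{i,x}z_i(x)\psi_i(x)^2=1 .
\]
Dividing \eqref{eq:J} by $z_i(x)$ gives
\[
\big(\lambda-(u_i(x)-\bar u_i)\big)\,\psi_i(x)=Du_i(x)[d^\star]-D\bar u_i[d^\star] .
\]
The bracket on the left is at least $\theta/2$, and the right side is at most $2\sqrt k$ in absolute value. Hence
\begin{equation}\label{eq:psi}
|\psi_i(x)|\le K\qquad\text{for all $i$ and $x$,}
\end{equation}
even at sites that have tiny probability.

\begin{claim}\label{clm:noise}
If $q_t\in\mathcal B$, then the variance of $\ip{\psi}{\xi_t}$, given the past, is at least $\theta^2/2$.
\end{claim}

\begin{proof}
First suppose that the sites $X_1,\dots,X_k$ are drawn from $z$. Consider
\[
Y=\sum_ir_i\,\psi_i(X_i),\qquad Y_0=\sum_i\psi_i(X_i).
\]
The variable $Y_0$ has mean $0$ and variance $1$. In the expansion of $\E[YY_0]$, the terms with equal indices add up to $\sum_{i,x}z_i(x)\psi_i(x)^2u_i(x)$. The terms with different indices add up to
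\[
\sum_{i\ne j}\sum_{x,y}d^\star_i(x)\,d^\star_j(y)\,\E[r_i\mid X_i=x,\,X_j=y]=H[d^\star,d^\star].
\]
Comparing with \eqref{eq:form}, we obtain the identity
\[
\E[YY_0]=\lambda+\sum_i\bar u_i\sum_xz_i(x)\psi_i(x)^2 .
\]
Rewards are non-negative, so the right side is at least $\lambda$. By Cauchy--Schwarz, $\Var(Y)\ge\lambda^2>\theta^2$.

Now draw the sites from $p_t$. As $|Y|\le kK$ and $\|p_t-z\|\le5k\rho$, the variance of $Y$ changes by $O(k^3K^2\rho)$. The variance we want is that of $Y'=\ip{\psi}{q_{t+1}-q_t}/\eta$, and $|Y'|\le10kK$. By Claim~\ref{clm:step}(b), together with $\ip{z_i}{\psi_i}=0$ and \eqref{eq:psi},
\[
\E|Y'-Y|\le K\,(\|q_t-z\|+30kM\eta)=O(kK\rho).
\]
Hence $\Var(Y')\ge\theta^2-O(k^3K^2\rho)\ge\theta^2/2$.
\end{proof}

\subsection{Two Runs Drift Apart}
We now finish the proof of Claim~\ref{clm:escape}. Run two independent copies $q_t$ and $q'_t$ of the chain from $q_0$. Let $\tau$ be the first time at which one of them is outside $\mathcal B$, and let $d_t=q_t-q'_t$. Put
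\[
\mu=1+\eta\lambda,\qquad m=\lceil\ln(1/\eta)/\ln\mu\rceil .
\]
Then $\mu^m\ge1/\eta$, and $m\le2\ln(1/\eta)/(\eta\theta)+1\le K/\eta$. It suffices to show that $\Pr[\tau\le m]\ge K^{-28}/4$, because each copy then leaves with probability at least $K^{-28}/8$. We may assume that $\Pr[\tau\le m]\le1/2$.

For $t<\tau$, equations \eqref{eq:rec} and \eqref{eq:D2b} give
\begin{equation}\label{eq:diff}
d_{t+1}=(1+\eta J)\,d_t+\eta\,(\xi_t-\xi'_t)+w_t,\qquad\|w_t\|\le\eta K^2\rho\,\|d_t\|+2K^2\eta^2,
\end{equation}
where $w_t$ is determined by the past. Indeed, $\|b(q_t)-b(q'_t)-Jd_t\|\le4k\cdot3k\rho\,\|d_t\|$.

\paragraph{The difference grows at rate at most $\mu$.}
Let $a_t=\mu^{-2t}\,\E[\one_{t<\tau}\|d_t\|_z^2]$. On tangent vectors, $1+\eta J$ has norm $\mu$ with respect to $\|\cdot\|_z$. So for $t<\tau$, the conditional mean of $d_{t+1}$ has $z$-norm at most
\[
\mu\,(1+\eta K^3\sqrt\rho)\,\|d_t\|_z+K^3\eta^2/\sqrt\rho .
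\]
The noise is orthogonal to this mean in expectation, and its squared $z$-norm is at most $\eta^2(40k)^2M/\rho$. Now use $\eta K^3\sqrt\rho\le1/m$ and the inequality $(g+h)^2\le(1+1/m)g^2+(1+m)h^2$. We get
\[
a_{t+1}\le(1+1/m)^3\,a_t+K^2\eta^2/\rho .
\]
Since $a_0=0$, it follows that for all $t\le m$,
\begin{equation}\label{eq:at}
a_t\le e^3mK^2\eta^2/\rho\le K^4\eta/\rho .
\end{equation}

\paragraph{The unstable component is almost a martingale.}
Let $\bar\tau=\min\{\tau,m\}$. Since $\ip{\psi}{(1+\eta J)d}=\mu\ip{\psi}{d}$ for tangent $d$, equation \eqref{eq:diff} yields
\begin{equation}\label{eq:split}
\mu^{-\bar\tau}\ip{\psi}{d_{\bar\tau}}=Z+W,\qquad
Z=\sum_{t<\bar\tau}\mu^{-t-1}\eta\,\ip{\psi}{\xi_t-\xi'_t},\qquad
W=\sum_{t<\bar\tau}\mu^{-t-1}\ip{\psi}{w_t}.
\end{equation}
By \eqref{eq:psi}, \eqref{eq:diff} and \eqref{eq:at},
\[
\E|W|\le mK\Big(\eta K^2\rho\cdot\sqrt k\,K^2\sqrt{\eta/\rho}+2K^2\eta^2\Big)\le K^7\sqrt{\eta\rho}=K^{-13}\sqrt\eta .
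\]

\paragraph{The martingale is not small.}
The increments of $Z$ are at most $K^2\eta$ in absolute value. Azuma's inequality therefore gives
\[
(\E Z^4)^{1/4}\le2\sqrt m\,K^2\eta\le K^3\sqrt\eta .
\]
For a lower bound, consider the first $m_0=\lceil1/(\eta K)\rceil$ steps. As $\lambda\le k+1\le K/2$, we have $m_0\le m$ and $\mu^{2m_0}\le e^2$. Applying Claim~\ref{clm:noise} to both copies,
\[
\E Z^2\ge m_0\,e^{-2}\eta^2\theta^2\,\Pr[\tau>m]\ge K^{-3}\eta .
\]
By H\"older's inequality, $\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge K^{-11}\sqrt\eta$.

\paragraph{Conclusion.}
If $\tau>m$, then the left side of \eqref{eq:split} is at most $\mu^{-m}\cdot2K\rho\le\eta$ in absolute value, and so $|Z|\le\eta+|W|$. Using Cauchy--Schwarz on the complementary event,
\[
K^{-11}\sqrt\eta\;\le\;\E|Z|\;\le\;\eta+K^{-13}\sqrt\eta+K^3\sqrt\eta\,\sqrt{\Pr[\tau\le m]} .
\]
Since $\eta\le K^{-25}\sqrt\eta$, we get $\Pr[\tau\le m]\ge K^{-28}/4$. Claim~\ref{clm:escape} is proved. \qed

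\section{Learners Settle on a Pure Equilibrium}\label{sec:converge}
We now turn displacement into a gain in potential. The next claim says that time spent away from the pure equilibria is paid for by such a gain.

\begin{claim}\label{clm:progress}
For every $q_0$,
\[
\frac1n\sum_{t<n}\E\,\dist(q_t)\le K^{112}\big(\E\Phi(q_n)-\Phi(q_0)+3K^3\eta\big).
\]
\end{claim}

\begin{proof}
Let $\mathcal A=\eta\,\E\sum_{t<n}V(q_t)$. By \eqref{eq:drift}, $\mathcal A\le\E\Phi(q_n)-\Phi(q_0)+2K^3\eta$. So it suffices to bound the left side of the claim by $K^{112}(\mathcal A+K^3\eta)$.

Sum \eqref{eq:rec} over time. We bound the drift by Cauchy--Schwarz and $\|b\|^2\le kV$, and the noise by Doob's inequality in $\ell_2$. This gives
\begin{equation}\label{eq:localize}
\E\max_{t\le n}\|q_t-q_0\|^2\le3\Big(\eta nk\,\mathcal A+4kM(20k)^2\eta^2n+(nK^2\eta^2)^2\Big)\le K^2(\mathcal A+K^3\eta).
\end{equation}

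Suppose first that $\dist(q_0)\ge\Delta/8$. By Claim~\ref{clm:escape}, the left side of \eqref{eq:localize} is at least $\rho^2K^{-29}=K^{-109}$. Hence $K^{112}(\mathcal A+K^3\eta)\ge K$, and this exceeds the largest possible distance $2k$.

Suppose now that $\dist(q_0)<\Delta/8$. Let $q$ be any profile with $\dist(q)\le\Delta/4$, and let $s$ be the nearest pure equilibrium. By condition (i), at $q$ we have $u_i(s_i)-u_i(x)\ge\Delta/2$ for all $x\ne s_i$. Also $q_i(s_i)\ge1/2$. Therefore
\[
V(q)\ge\sum_iq_i(s_i)\,(1-q_i(s_i))\,\frac{\Delta^2}{4}\ge\frac{\Delta^2}{16}\,\dist(q).
\]
It follows that for every $t$,
\[
\dist(q_t)\le\frac{16}{\Delta^2}\,V(q_t)+2k\cdot\one_{\|q_t-q_0\|>\Delta/8} .
\]
Average over $t<n$, and apply Markov's inequality with \eqref{eq:localize}. The result is at most $K^5(\mathcal A+K^3\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply Claim~\ref{clm:progress} to $\lceil T/n\rceil$ consecutive blocks of length $n$. The gains in potential add up to at most $k$, so
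\[
\sum_{t<T}\E\,\dist(q_t)\le nK^{112}\big(k+3K^3\eta\lceil T/n\rceil\big)\le K^{116}(1/\eta+\eta T).
\]
Given $q_t$, the play fails to be a pure equilibrium with probability at most $\dist(q_t)+2kM\eta$. Adding the discarded first round, we obtain part 1.

For part 2, let $\varphi^\star$ be the potential of the pure equilibria, and put $g_t=\varphi^\star-\E\Phi(q_t)\in[0,k]$. Since $\Phi$ is $1$-Lipschitz, $g_t\le\E\,\dist(q_t)$. By \eqref{eq:drift}, $g_{t+1}\le g_t+K^2\eta^2$. Together with Claim~\ref{clm:progress}, these facts give, for every $t$,
\[
g_{t+n}\le\frac1n\sum_{j<n}g_{t+j}+2K^3\eta\le K^{112}(g_t-g_{t+n})+4K^{115}\eta .
\]
By induction, $g_{jn}\le k\,(1+K^{-112})^{-j}+4K^{115}\eta$. Hence, for all $t$,
\[
g_t\le2k\,e^{-\eta t/K^{114}}+5K^{115}\eta .
\]
A profile drawn from $q_t$ fails to be an equilibrium with probability at most $g_t/\Delta$. Drawing it from $p_t$ adds at most $2kM\eta$. This proves part 2.
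\end{proof}

\section{Optimal Coverage and the Criticality of the Exclusive Policy}
It remains to deduce the results on coverage.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:regret}]
Under the exclusive policy, the top slots are $(1,1),\dots,(k,1)$, and $\nu_{k+1}=f(k+1)$. So the game is $\Delta$-separated, by case (A). Its pure equilibria are the profiles that occupy the sites $1,\dots,k$. By Claim~\ref{clm:landscape}, Theorem~\ref{thm:sharp}(2) applies with $K\le(M\ln(1/\eta)/\Delta)^{O(1)}$. This proves the theorem.

In a round of equilibrium the expected rewards add up to $\OPT$, and any other round loses at most $M$. Apply the theorem to each stretch, from whatever states the players have when it begins. The total loss is at most $M(P\eta T+SP^2/\eta)$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
The learners face the payoffs $(I(x,\ell)+\beta_i(x))/2$. Put $\Delta'=\eps^2/(8M^3)$. For each player and each pair of sites, condition (B) involves at most four pairs of values. Each pair violates it with probability at most $4\Delta'/\eps$. So the game is $\Delta'$-separated, except with probability at most $8kM^2\Delta'/\eps\le\eps$.

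If it is separated, Theorem~\ref{thm:sharp}(1) applies with $K\le(M/\eps)^{O(1)}\ln(1/\eta)$. Take $\eta=(\eps/M)^{c'}$, with the constant $c'$ so large that $2K^{120}\eta\le\eps$. For $T\ge\eta^{-2}$, the expected fraction of rounds without a pure equilibrium is then at most $\eps$.

We check that a pure equilibrium has coverage at least $\OPT-k\eps$. Mark one player at each occupied site among $1,\dots,k$. There are as many unmarked players as empty sites among $1,\dots,k$, so we can match them. If the empty site $x$ is matched to player $i$, then $f(x)$ exceeds her true payoff by at most $\eps$, or else she would move to $x$. An unmarked player has positive true payoff only if she is alone at a site beyond $k$, and then her payoff is the value of that site. Summing over the matching gives the bound. Each of the three sources of loss costs at most $k\eps$ per round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
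Let $C(2)\le0$. Payoffs lie in $[C(k),1]$, and mapping this interval onto $[0,1]$ divides all gaps by $1+|C(k)|$. A slot with $\ell\ge2$ has non-positive payoff before the mapping. So the top slots are again $(1,1),\dots,(k,1)$, and the proof of Theorem~\ref{thm:main} applies.

Let $C(2)>0$. Take $f(1)=1$, and let the other $k-1$ values be distinct numbers in $(0,C(2)/2]$. A round in which some site is empty loses at least $f(k)$. So if the total coverage is $T\cdot\OPT-o(T)$, then the expected number of such rounds is $o(T)$. In any other round, one player is at site $1$, and each of the others would gain at least $C(2)/2$ by joining her. The regrets with respect to site $1$ thus add up to at least $(k-1)C(2)T/2-o(T)$.
\end{proof}

\section{Discussion}
\subsection{Conclusions and Future Directions}
In a single encounter, the exclusive policy removes the cost of selfishness but leaves the cost of not coordinating. We have shown that repetition removes the second cost as well, with no change to the behavior of a self-interested learner. The convergence result is not limited to this policy. By Claim~\ref{clm:landscape}, under any reward policy with separated slots, the learners fill the $k$ best slots in polynomial time. Individual travel costs can be modeled as tastes, so case (B) covers them too.

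Several questions remain. Our exponents are far too large to predict convergence times in practice, and their true values are unknown. For fixed values, cooperative protocols achieve logarithmic loss, and we do not know whether some standard single-player algorithm does the same. Our proof also assumes a common learning rate.

Without tastes, we do not handle ties. For example, with two players and values $(1,1,0.6)$, there is an equilibrium in which one player splits evenly between the first two sites while the other sits on the third. It has no unstable direction, so the game is not sharp. We expect learners to leave it only by diffusion, on the slower time scale $\eta^{-2}$.

\subsection{Informal Discussion on Animal Dispersal}
The strategy $\sigma^\star$ is evolutionarily stable when groups are drawn afresh from a large population \cite{CK18}. Our results suggest a different picture for a fixed group whose members learn. An individual that happens to do well at a patch returns to it more often. This makes the patch worse for the others, who come less often, and so it becomes better still for her. The outcome looks like a system of territories, although nobody recognizes or defends one. It is efficient but unequal, since chance decides who gets the richest patch.

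This suggests an experiment. Under costly collisions, groups with fixed membership should develop individual site fidelity and approach full coverage of the best patches. Groups that are reshuffled after every round should not. With mild collisions and one outstanding patch, even fixed groups should remain crowded on it.

\clearpage
\centerline{\Large\bf APPENDIX}
\appendix

\section{Proof of Claim~\ref{clm:step}}\label{app:step}
We have $p(x)\ge\eta$ and $p(x)\ge q(x)/2$. In particular $\eta\hat r(X)\le1$. Let $a=q(X)(e^{\eta\hat r(X)}-1)$, so that $0\le a\le(e-1)\eta\,q(X)/p(X)\le4\eta$. The normalizing factor of the update is $\Lambda=1+a+\eta^2\le3$. With $U$ denoting the uniform distribution,
\[
q^+-q=\frac a\Lambda\,(\one_X-q)+\frac{\eta^2}\Lambda\,(U-q).
\]
Part (a) follows.

Since $e^g-1-g\le g^2$ for $g\in[0,1]$,
\[
|a-\eta r|\le\frac{\eta\,|q(X)-p(X)|}{p(X)}+\frac{\eta^2q(X)}{p(X)^2}.
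\]
Moreover $|q(x)-p(x)|\le\eta\,(Mq(x)+1)$. Taking the expectation over $X\sim p$, we get $\E|a-\eta r|\le4M\eta^2$. As $|a/\Lambda-a|\le20\eta^2$, we have $\|\zeta\|\le2|a-\eta r|+42\eta^2$. This proves part (b), because $M\ge2$.

Finally, $\ln q^+(x)-\ln q(x)\ge\eta\hat r(x)-\ln\Lambda\ge\eta\hat r(x)-a-\eta^2$. Here $\E\hat r(x)=\E[r\mid X=x]$ and $\E a\le\eta\,\E r+4M\eta^2$. This proves part (c). \qed

\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}
By Theorem~\ref{thm:sharp}(1), it suffices to show that for almost every $\varphi$ the game is sharp for some parameters. The argument is a standard use of Sard's theorem; compare \cite{Har73,KPT09,SMK20}.

Call $\varphi$ \emph{degenerate} if, for some face $F$ of the product of simplices with positive dimension, the restriction of $\Phi$ to $F$ has a critical point in the relative interior of $F$ at which its Hessian is singular. Fix $\varphi$ and $F$. Adding $\sum_i\beta_i(s_i)$ to $\varphi$ shifts the gradient of $\Phi|_F$ by a constant vector, which is a surjective linear function of $\beta$. A singular critical point appears only if minus this vector is a critical value of the gradient map. By Sard's theorem, this happens only for a null set of $\beta$. The degenerate potentials form a countable union of compact sets, so by Fubini's theorem they form a null set.

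Let $\varphi$ be non-degenerate and take distinct values. Then condition (i) holds for some $\Delta>0$. Suppose that condition (ii) fails for every $\theta>0$. By compactness, there are fully mixed profiles $z^j$ converging to a profile $z$, with
\[
\delta(z^j)\le1/j,\qquad\lambda(z^j)\le1/j,\qquad\dist(z^j)>\Delta/16 .
\]
The limit $z$ is a Nash equilibrium, and it is not pure. So it lies in the relative interior of a face $F$ of positive dimension. It is a critical point of $\Phi|_F$, because $u_i=\bar u_i$ on the support of each $z_i$.

Let $d$ be tangent to $F$. Then $\|d\|_{z^j}$ stays bounded, and passing to the limit in \eqref{eq:form} gives $H[d,d]\le0$ at $z$. By multilinearity, $H[d,d]=0$ whenever $d$ moves only one player, and such vectors span the tangent space of $F$. A negative semidefinite form that vanishes on a spanning set is zero. So the Hessian of $\Phi|_F$ vanishes at $z$, contrary to non-degeneracy. \qed

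\end{document}
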